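\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\sm}{\mathrm{sm}}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{claim}[dfn]{Claim}

\begin{document}
\title[Rational curves on singular cubics]{Rational curves on cubic hypersurfaces with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine, with no hypothesis on the singularities, the cubic hypersurfaces whose spaces of rational curves have the expected dimension in every degree, and those for which these spaces are also irreducible. In particular, the polynomial zeros of bounded degree of a cubic form of $h$-invariant at least $4$ form an integral complete intersection. The bound $4$ is optimal.
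\end{abstract}
\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed, and has characteristic $0$ unless stated otherwise. Let $F$ be a nonzero cubic form on a vector space $V$ of dimension $N$, and let $X\subset\PP(V)$ be the hypersurface that it defines. The Kontsevich space $\Mbar_{0,0}(X,e)$ is cut out in $\Mbar_{0,0}(\PP(V),e)$ by a section of a vector bundle of rank $3e+1$. So each of its components has dimension at least
\[(N-3)e+N-5,\]
which is called the expected dimension. The smooth case was settled by Coskun and Starr:

\begin{thm}[\cite{CS}]\label{CS}
If $X$ is smooth and $\dim X\ge4$, then $\Mbar_{0,0}(X,e)$ is irreducible of the expected dimension for all $e\ge1$.
\end{thm}

We ask for which singular cubics this remains true. There are three visible obstructions.
\begin{enumerate}[(a)]
\item $X$ may be a cone. Then there are too many unions of lines through the vertex.
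\item $X$ may contain a linear space $\PP^{N-3}$, which carries too many curves.
\item $X$ may be covered by linear spaces $\PP^{N-4}$. Then the curves in these spaces already form a family of at least the expected dimension. This happens for cubic threefolds, for the $3\times3$ determinant, and for $x_1y_1^2+x_2y_2^2+x_3y_3^2$.
\end{enumerate}
Our main result says that there are no others.

\begin{thm}\label{main}
Let $X\subset\PP^{N-1}$ be any cubic hypersurface, with $N\ge5$.
\begin{enumerate}[(1)]
\item $\Mbar_{0,0}(X,e)$ has the expected dimension for all $e\ge1$ if and only if $X$ is not a cone and contains no linear space of dimension $N-3$.
\item $\Mbar_{0,0}(X,e)$ is irreducible of the expected dimension for all $e\ge1$ if and only if, in addition, $X$ is not covered by linear spaces of dimension $N-4$.
\end{enumerate}
\end{thm}

\begin{cor}\label{isolated}
Let $X$ be a cubic hypersurface of dimension at least $4$ which is not a cone. If its singular locus has codimension at least $4$ in $X$, for instance if it is finite, then $\Mbar_{0,0}(X,e)$ is irreducible of the expected dimension for all $e\ge1$.
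\end{cor}

We deduce Theorem \ref{main} from a statement about the affine scheme
\[Z_e=\{(x_0,\dots,x_e)\in V^{e+1}\mid F(x_0+x_1t+\dots+x_et^e)=0\},\]
which is defined by $3e+1$ cubic equations. Let $h(F)$ be the least $h$ such that $F=l_1q_1+\dots+l_hq_h$, with $l_i$ linear and $q_i$ quadratic. Let $\Lambda(F)$ be the projective variety of subspaces of codimension $3$ in $V$ on which $F$ vanishes. We put $\dim\emptyset=-1$.

\begin{thm}\label{forms}
Let $F$ be any nonzero cubic form, and fix $e\ge2$.
\begin{enumerate}[(1)]
\item $Z_e$ has codimension $3e+1$ if and only if $h(F)\ge3$. This also holds in characteristic $p>3$.
\item $Z_e$ is irreducible of codimension $3e+1$ if and only if $h(F)\ge3$ and $\dim\Lambda(F)\le1$. In this case $Z_e$ is reduced.
\end{enumerate}
In particular, $Z_e$ is an integral complete intersection whenever $h(F)\ge4$.
\end{thm}

The principle that curves of all degrees are governed by the lines through each point of $X$ comes from \cite{HRS} and \cite{CS}. Two facts are used in \cite{CS}: only finitely many points lie on too many lines, and the scheme of lines through a general point is smooth, hence irreducible. Both fail for singular cubics. We replace the first by an inequality for pairs of points joined by a line (Proposition \ref{pair}). It can be summed along a chain of lines, and a degeneration carries the result over to $Z_e$. In place of the second, we show that the scheme of lines through a general point can be reducible only if $X$ contains large linear spaces (Theorem \ref{general}). The difficult case is that of two components of degree $3$. We exclude it by means of the $27$ lines on a general surface section.

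Questions of this kind are the geometric counterpart of counting zeros of $F$, as in Geometric Manin's Conjecture \cite{LT}. The $h$-invariant was introduced over $\mathbb{Q}$ by Davenport and Lewis in order to treat arbitrarily singular cubics. They solved cubic equations, subject to congruence conditions, for $h\ge17$ \cite{DL}, and Bernert did so for $h\ge14$ \cite{Bernert}. Theorem \ref{forms} gives the exact threshold for the geometric problem.

Most earlier results on spaces of rational curves concern smooth varieties. General hypersurfaces are treated in \cite{HRS} and \cite{RY}, and smooth cubics in positive characteristic in \cite{Kitagawa}. The circle method applies to all smooth hypersurfaces of low degree \cite{BV}, \cite{BS}, \cite{HL}; arguments of that type need the singular locus to have large codimension. Among singular cubics, threefolds with factorial terminal singularities are treated in \cite{Ok2}. We know of no earlier proof of Corollary \ref{isolated}, even for fourfolds.

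In Section 2 we reduce the study of $Z_e$ to that of chains of lines. Section 3, on the lines through a point, is the core of the paper. Section 4 contains the proofs of the results above. Section 5 gives an application over finite fields.

\section{Linear subspaces and chains of lines}

In this section and in \S\ref{special}, the characteristic may be $0$ or $p>3$. We write $F(x,y,z)$ for the symmetric trilinear form with $F(x,x,x)=F(x)$, and $\hat X\subset V$ for the affine cone over $X$. Codimensions of subsets of $V^m$ are taken in $V^m$. Note that $h=h(F)$ is the least codimension of a linear subspace contained in $\hat X$. We write $\Lambda=\Lambda(F)$.

\begin{lem}\label{basic}
Assume that $h\ge3$.
\begin{enumerate}[(1)]
\item We have $N\ge5$. The form $F$ and its restriction to every hyperplane are nonzero and irreducible.
\item The members of $\Lambda$ cover $\hat X$ if and only if $\dim\Lambda\ge2$. In that case the members of any closed irreducible surface $\Lambda'\subset\Lambda$ cover $\hat X$.
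\end{enumerate}
\end{lem}
\begin{proof}
(1) Every cubic surface contains a line, so $h\le2$ if $N\le4$. A reducible cubic form has a linear factor, which gives the second assertion.

(2) If $\dim\Lambda\le1$, the union of the members has dimension at most $N-2$. Conversely, the union $Y$ of the members of $\Lambda'$ is closed and irreducible, of dimension at least $N-2$. Suppose that $\dim Y=N-2$. Then infinitely many members pass through a smooth point $y\in Y$. They are hyperplanes in $T_yY$, so their union is dense in $T_yY$. Thus $T_yY\subset\hat X$, contradicting $h\ge3$.
\end{proof}

\begin{rem}\label{vertex}
Let $K=\{v\in V\mid F(v,\cdot,\cdot)=0\}$ be the vertex of $F$, so that $X$ is a cone if and only if $K\ne0$. The form $F$ comes from a form $\bar F$ on $V/K$ with vertex $0$. We have $h(\bar F)=h(F)$ and $Z_e(F)\cong Z_e(\bar F)\times K^{e+1}$. If $h\ge3$, every member of $\Lambda$ contains $K$, so $\Lambda(F)=\Lambda(\bar F)$. Hence we may assume that $K=0$ when proving Theorem \ref{forms}.
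\end{rem}

\begin{dfn}
Let $\Gamma=Z_1\subset V^2$, the scheme defined by
\[F(x)=F(x,x,y)=F(x,y,y)=F(y)=0.\]
For $e\ge1$, the scheme of chains is
\[C_e=\Gamma\times_{\hat X}\dots\times_{\hat X}\Gamma=\{(x_0,\dots,x_e)\mid (x_{i-1},x_i)\in\Gamma\text{ for }1\le i\le e\}.\]
It is defined by $3e+1$ equations. We put $C_0=\hat X$.
\end{dfn}

The next proposition uses the standard toric degeneration of a rational normal curve to a chain of lines (see \cite{Sturmfels}).

\begin{prop}\label{degeneration}
\begin{enumerate}[(1)]
\item For every linear subspace $A\subset V$,
\[\dim\,(Z_e\cap\{x_0\in A\})\le\dim\,(C_e\cap\{x_0\in A\}).\]
\item If $C_e$ is integral of codimension $3e+1$ and of positive dimension, then so is $Z_e$.
\end{enumerate}
\end{prop}
\begin{proof}
The equations of $Z_e$ are
\[G_m=\sum_{a+b+c=m}F(x_a,x_b,x_c),\qquad 0\le m\le3e.\]
Subject to $a+b+c=m$, the sum $a^2+b^2+c^2$ attains its minimum $w_m$ exactly when $a,b,c$ differ from one another by at most $1$. Hence
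\[u^{-w_m}G_m(x_0,ux_1,u^4x_2,\dots,u^{e^2}x_e)\]
is a polynomial in $u$. Its value at $u=0$ is
\[F(x_i),\qquad 3F(x_i,x_i,x_{i+1}),\qquad 3F(x_i,x_{i+1},x_{i+1})\]
for $m=3i$, $3i+1$, $3i+2$ respectively. These polynomials define a closed subscheme of $\PP(V^{e+1})\times\mathbb{A}^1$. Its fiber over $0$ is $\PP(C_e)$. Its other fibers are isomorphic to $\PP(Z_e)$, by isomorphisms preserving the condition $x_0\in A$. Semicontinuity of fiber dimension gives (1).

In (2), all fibers are complete intersections of the same dimension, so the family is flat. Geometric integrality of the fibers is an open condition in a flat proper family \cite[12.2.1]{EGA}. Thus $\PP(Z_e)$ is integral. The cone $Z_e$ is a complete intersection, so it has no embedded point and is integral as well.
\end{proof}

\begin{dfn}
Let $P\subset\Gamma$ be closed and irreducible, and let $Y,Y'\subset V$ be the closures of its first and second projections. We put
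\[\kappa(P)=\codim P-\codim Y,\qquad \kappa'(P)=\codim P-\codim Y'.\]
\end{dfn}

Thus $\kappa(P)$ is the codimension in $V$ of a general fiber of $P\to Y$. This fiber lies in $Y'$, and the same applies to the other projection, so
\begin{equation}\label{trivial}
\kappa(P)\ge\codim Y',\qquad \kappa'(P)\ge\codim Y.
\end{equation}
For a closed irreducible subset $W\subset C_e$, let $P_i(W)\subset\Gamma$ be the closure of its image under $(x_{i-1},x_i)$. Let $c_i(W)$ be the codimension of its image under $x_i$.

\begin{lem}\label{sum}
With this notation,
\[2\codim W\ge c_0+c_e+\sum_{i=1}^e\bigl(\kappa(P_i)+\kappa'(P_i)\bigr).\]
\end{lem}
\begin{proof}
We work in the function field of $W$. The transcendence degree of $k(x_0,\dots,x_i)$ over $k(x_0,\dots,x_{i-1})$ is at most that of $k(x_{i-1},x_i)$ over $k(x_{i-1})$, which is $N-\kappa(P_i)$. Hence $\codim W\ge c_0+\sum\kappa(P_i)$. Reading the chain backwards gives $\codim W\ge c_e+\sum\kappa'(P_i)$. Now add the two inequalities.
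\end{proof}

\section{Lines through a point}

In this section we assume that $h\ge3$ and $K=0$. For $x\in\hat X$, let $\Gamma_x\subset V$ be the fiber of $\Gamma$ over $x$. It is defined by
\[F(x,x,y)=F(x,y,y)=F(y)=0.\]
It is stable under scaling and under translation by multiples of $x$. Hence so is each of its irreducible components.

\subsection{Special points}\label{special}
Put $H_x=\{y\mid F(x,x,y)=0\}$ and
\begin{align*}
S&=\{x\in V\mid F(x,x,\cdot)=0\},\\
E&=\{x\in\hat X\setminus S\mid F(x,y,y)=0\text{ for all }y\in H_x\},
\end{align*}
both with the reduced structure. So $S$ is the singular locus of $\hat X$, and $E$ is the locus of Eckardt points. Part (1) of the following lemma is well known (compare \cite{KLP}).

\begin{lem}\label{jump}
\begin{enumerate}[(1)]
\item The tangent space to $S$ at a smooth point of $S$ lies in $\hat X$. In particular, $\codim S\ge3$.
\item $\codim E\ge4$.
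\item The codimension of $\Gamma_x$ is $3$ if $x\notin S\cup E$, it is $2$ if $0\ne x\in S\cup E$, and it is $1$ if $x=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $s$ be the position vector on the smooth locus of $S$, and let $\xi,\eta,\zeta$ be local vector fields there. Differentiating $F(s,s,\cdot)=0$ twice gives
\[F(s,\xi s,\cdot)=0,\qquad F(\eta s,\xi s,\cdot)+F(s,\eta\xi s,\cdot)=0.\]
Evaluate the second identity at $\zeta s$, and use the first with $\zeta$ in place of $\xi$. We get $F(\eta s,\xi s,\zeta s)=0$.

(2) Let $x+\epsilon v$ be a $k[\epsilon]/(\epsilon^2)$-point of $E$. Then $v\in H_x$. The bilinear form $F(x,\cdot,\cdot)$ vanishes on $H_x$, so for $y\in H_x$ we have
\[F(x+\epsilon v,x+\epsilon v,y)=2\epsilon F(x,v,y)=0.\]
The condition defining $E$ now gives $0=F(x+\epsilon v,y,y)=\epsilon F(v,y,y)$. Hence $T_xE$ lies in the vertex of $F|_{H_x}$. This form is irreducible by Lemma \ref{basic}, so its vertex has codimension at least $3$ in $H_x$.

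(3) If $x\notin S\cup E$, then $\Gamma_x$ is cut out in the hyperplane $H_x$ by a nonzero quadric and an irreducible cubic. If $x\in E$, then $\Gamma_x=\hat X\cap H_x$. If $0\ne x\in S$, then $\Gamma_x$ is cut out in $\hat X$ by the quadric $F(x,y,y)$, which is nonzero because $K=0$. Finally, $\Gamma_0=\hat X$.
\end{proof}

\begin{prop}\label{pair}
Every closed irreducible subset $P\subset\Gamma$ satisfies
\[\kappa(P)+\kappa'(P)\ge6.\]
\end{prop}
\begin{proof}
Suppose not. By symmetry we may assume that $\kappa\le2$. Then $Y\subset S\cup\overline E$ by Lemma \ref{jump}. If $Y=\{0\}$, then $\kappa\ge1$ and $\kappa'\ge N\ge5$ by \eqref{trivial}, contrary to our assumption. So $\kappa=2$, and
\[3\ge\kappa'\ge\codim Y\ge3.\]
It follows that $Y$ is a component of $S$ of codimension $3$, that $\codim Y'=2$, and that $P=Y\times Y'$.

For each nonzero $x\in Y$, the set $Y'$ is therefore a component of $\Gamma_x$. So $Y'$ is a cone which is stable under translation by the linear span of $Y$. This span thus lies in $\hat X$, and $h\ge3$ forces $Y$ to be linear. Now $Y'$ is the cone over an irreducible curve $B$ in the plane $\PP(V/Y)$. This curve is not a line, again because $h\ge3$.

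Since $Y\subset S$ is linear, we have $F(Y,Y,\cdot)=0$. Hence $x\mapsto F(x,\cdot,\cdot)$ maps $Y$ to the space of quadratic forms on $V/Y$ which vanish on $B$. That space has dimension at most $1$. But the map is injective because $K=0$, and $\dim Y=N-3\ge2$. This is a contradiction.
\end{proof}

\begin{cor}\label{chaindim}
The scheme $C_e$ is a complete intersection of codimension $3e+1$. Each of its components satisfies $c_0=c_e=1$ and $\kappa(P_i)+\kappa'(P_i)=6$ for all $i$.
\end{cor}
\begin{proof}
For a component $W$, Lemma \ref{sum} and Proposition \ref{pair} give
\[6e+2\ge2\codim W\ge c_0+c_e+\sum_i\bigl(\kappa(P_i)+\kappa'(P_i)\bigr)\ge6e+2.\qedhere\]
\end{proof}

Let $M$ be the variety of lines on $X$. The linearly dependent pairs in $\Gamma$ form a set of dimension $N<2N-4$, and the other pairs form a $\mathrm{GL}_2$-bundle over $M$. So the components of $M$ correspond to those of $\Gamma$. By the case $e=1$ of Corollary \ref{chaindim}, each component of $M$ has dimension $2N-8$, and its lines cover $X$.

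\subsection{General points}
We return to characteristic $0$. The goal of this subsection is the following theorem.

\begin{thm}\label{general}
If $\dim\Lambda\le1$, then $\Gamma_x$ is integral for general $x\in\hat X$.
\end{thm}

We need three lemmas.

\begin{lem}\label{codim4}
If $\dim\Lambda\le1$, then $N\ge6$ and $\codim S\ge4$.
\end{lem}
\begin{proof}
If $N=5$, then $\Lambda=M$ has dimension $2$. So $N\ge6$.

Suppose that $S$ has a component $Y$ of codimension $3$. By Lemma \ref{jump}, its tangent space $T_s$ at a general point $s$ belongs to $\Lambda$. We have $F(s+s')=0$ for $s,s'\in Y$, that is, $Y+Y\subset\hat X$. Let $r\in\{1,2,3\}$ be the codimension of $Y+Y$. By generic smoothness, its tangent space at a general point $s+s'$ is $T_s+T_{s'}$. Recall that no member of $\Lambda$ passes through a general point $x\in\hat X$.

Suppose that $r=1$. Then the general tangent hyperplane of $\hat X$ is a sum of two members of $\Lambda$, so the image of the Gauss map has dimension at most $2$. By biduality, the closure of a general fiber of the Gauss map is linear. So $x$ lies on a subspace of codimension at most $3$ contained in $\hat X$, a contradiction.

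Suppose that $r=2$. Then any two distinct spaces $T_s$ meet in a hyperplane of each. By linear algebra, either they all lie in one subspace of codimension $2$, or they all contain one subspace $A$ of codimension $4$. In the first case this subspace contains the cone $Y$, so it is the closure of $Y+Y$, contradicting $h\ge3$. In the second case the image of $Y$ in $V/A$ is an irreducible cone of dimension $1$. Then $Y$ is linear, contradicting $r=2$.

Suppose that $r=3$. Then $Y+Y=Y$, so $Y$ is linear. For $s\in Y$ we have $F(s+\lambda x)=3\lambda^2F(s,x,x)$. Hence $(Y\cap H_x)+kx$ lies in $\hat X$ and has codimension at most $3$, again a contradiction.
\end{proof}

Recall that a line in the smooth locus $X_{\sm}$ is free if its normal bundle is globally generated.

\begin{lem}\label{free}
Assume that $\codim S\ge4$, and let $x\in\hat X$ be general. Outside a closed subset of dimension at most $\max(\dim S,1)$, the scheme $\Gamma_x$ is smooth and its points span, together with $x$, free lines in $X_{\sm}$. In particular, $\Gamma_x$ is reduced.
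\end{lem}
\begin{proof}
If $s\ne0$, the quadric $F(s,y,y)$ is nonzero, so it does not vanish on $\hat X$. Hence $H_x$ contains no nonzero component of $S$. The set $kx+(S\cap H_x)$ therefore has dimension at most $\max(\dim S,1)$. A point $y\in\Gamma_x$ outside this set spans with $x$ a line $\ell\subset X_{\sm}$.

Every line in $X_{\sm}$ through a general point is free \cite[II.3.10, II.3.11]{Kollar}. So $H^1(N_{\ell/X}(-1))=0$, and $\Gamma_x$ is smooth at $y$. Finally, $\Gamma_x$ is a complete intersection of dimension $N-3>\max(\dim S,1)$. It is generically reduced, hence reduced.
\end{proof}

\begin{lem}\label{components}
Assume that $N\ge6$, that $\codim S\ge4$, and that each component of $\Gamma$ has irreducible general fiber over $\hat X$. Then $C_e$ is reduced. For each component $W$ of $C_e$, the sets $P_1(W),\dots,P_e(W)$ are components of $\Gamma$, and they determine $W$.
\end{lem}
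\begin{proof}
By Corollary \ref{chaindim}, $c_0=1$. Suppose that $c_{i-1}=1$, and write $\kappa,\kappa'$ for the invariants of $P_i$. Then $\kappa\ge3$ by Lemma \ref{jump}, and $\kappa+\kappa'=6$. Thus
\[1\le\kappa'\le3,\qquad c_i=1+\kappa-\kappa'=7-2\kappa'.\]
If $\kappa'=2$, then $c_i=3$, whereas $x_i$ takes its values in $S\cup\overline E$, which has codimension at least $4$. If $\kappa'=1$, then $c_i=5$, whereas $x_i=0$ on $W$ and $N\ge6$. So $\kappa=\kappa'=3$, $c_i=1$ and $\codim P_i=4$. By induction, every $P_i$ is a component of $\Gamma$.

By Lemma \ref{free} and the hypothesis, each component $P$ of $\Gamma$ has a dense subset $P^\circ$, open in $\Gamma$, such that the first projection $P^\circ\to\hat X\setminus S$ is smooth with irreducible or empty fibers. By induction on $e$, the open subscheme $P_1^\circ\times_{\hat X}\dots\times_{\hat X}P_e^\circ$ of $C_e$ is smooth and irreducible. It meets $W$, so its closure is $W$. Hence $W$ is determined by the $P_i$. Moreover the complete intersection $C_e$ is generically reduced, and so it is reduced.
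\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Lemmas \ref{codim4} and \ref{free}, $\Gamma_x$ is reduced, of pure codimension $3$ and of degree $6$. Assume that it is reducible.

\begin{claim}
$\Gamma_x$ has exactly two components, both of degree $3$.
\end{claim}
\begin{proof}
A component of degree $1$ would be a member of $\Lambda$ through $x$, which is impossible.

Let $\Sigma\subset\hat X$ be any irreducible cone of codimension $3$ and degree $2$. It is a quadric hypersurface $\{q=0\}$ in a subspace $A$ of codimension $2$. Since $h\ge3$, we have $F|_A=ql$ with $l\ne0$. So $A$ determines $\Sigma$, and $A$ contains a member of $\Lambda$. Hence such cones $\Sigma$ depend on at most $\dim\Lambda+2\le3$ parameters. Since $q$ has rank at least $3$, the vertex of $\Sigma$ has dimension at most $N-5$. All these vertices thus sweep out a set of dimension at most $N-2$, which does not contain $x$. But $x$ lies in the vertex of every component of $\Gamma_x$. So no component has degree $2$.
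\end{proof}

It follows that $M$ has one or two components. Let $U\subset V$ be a general subspace of dimension $4$, and put $T=X\cap\PP(U)$. Since $\codim S\ge4$, this is a smooth cubic surface contained in $X_{\sm}$. The incidence variety
\[I=\{(\ell,U')\in M\times\mathrm{Gr}(4,V)\mid\ell\subset\PP(U')\}\]
has pure dimension $(2N-8)+2(N-4)=\dim\mathrm{Gr}(4,V)$. Therefore:
\begin{itemize}
\item[$(*)$] any given dense open subset of $I$ contains all $27$ pairs $(\ell,U)$, provided that $U$ is general.
\end{itemize}

\begin{claim}
$M$ is reducible.
\end{claim}
\begin{proof}
Suppose that $M$ is irreducible. Let $M^\circ$ be the dense open set of free lines in $X_{\sm}$, and let $\mathcal U$ be the universal line over $M^\circ$. The evaluation map $\mathrm{ev}\colon\mathcal U\to X_{\sm}$ is smooth \cite[II.3.5.4]{Kollar}, and its general fiber has two components. So the algebraic closure of $k(X)$ in $k(\mathcal U)$ has degree $2$. Let $\pi\colon X'\to X$ be the normalization of $X$ in this field. As $\mathcal U$ is normal, $\mathrm{ev}$ factors through a morphism $g\colon\mathcal U\to X'$.

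Let $u\in\mathcal U$. The smooth map $\mathrm{ev}$ has a formal section through $u$, so $\pi$ has one through $g(u)$. The completed local ring of the normal variety $X'$ at $g(u)$ is a domain of dimension $\dim X$. It surjects onto the completed local ring of $X$ at $\mathrm{ev}(u)$, so the two rings are equal. Thus $\pi$ is \'etale at $g(u)$. Since $\pi$ is Galois, it is \'etale at every point over $\mathrm{ev}(u)$. In other words, the branch locus of $\pi$ meets no line of $M^\circ$.

By purity, the branch locus in $X_{\sm}$ is empty or a divisor. In the second case it cuts a curve on $T$, and by $(*)$ this curve misses all $27$ lines. That is impossible, because the sum of the $27$ lines is ample. So $\pi^{-1}(T)\to T$ is an \'etale double cover. It is irreducible by Bertini's theorem. But $T$ is simply connected, a contradiction.
\end{proof}

So $M=M_0\cup M_1$, and correspondingly $\Gamma_x=\Sigma_0\cup\Sigma_1$. By $(*)$, each line of $T$ belongs to exactly one $M_a$, and we call $a$ its color. Recall that a triangle on $T$ is a plane section consisting of three lines. Each line lies in five triangles, and each line outside a triangle meets exactly one of its sides.

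\begin{claim}\label{third}
In a triangle on $T$, the colors of two sides determine the color of the third.
\end{claim}
\begin{proof}
Lemma \ref{components} applies. Two incident lines $\langle x_0,x_1\rangle$ and $\langle x_1,x_2\rangle$ on $T$, of colors $a$ and $b$, give a point of $C_2$. This point lies on the unique component $W_{ab}$ for which $P_1$ and $P_2$ correspond to $M_a$ and $M_b$. Consider the open subset of $W_{ab}$ where $x_0,x_1,x_2$ span a plane not contained in $X$. Taking the residual line in this plane defines a morphism from it to $M$. The image is irreducible, so it lies in one component of $M$.
\end{proof}

\begin{claim}\label{three}
Each line on $T$ lies in at least three triangles which have a side of the other color.
\end{claim}
\begin{proof}
Let $\{a,b\}=\{0,1\}$, and let $x\in\hat X$ be general. Write $Q$ for the bilinear form $F(x,\cdot,\cdot)$ on $H_x$.

We first show that $Q(\Sigma_a,\Sigma_b)\ne0$. Let $A_a,A_b\subset H_x$ be the spans of $\Sigma_a,\Sigma_b$. Each has codimension at most $1$ in $H_x$. Neither lies in the kernel of $Q$, because $\Gamma_x$ is generically smooth. Suppose that $Q(A_a,A_b)=0$. Then both must be hyperplanes in $H_x$. So $\Sigma_a$ is an irreducible cubic hypersurface in $A_a$, and hence $Q$ vanishes on $A_a$. Thus $Q(A_a,A_a+A_b)=0$, which forces $A_a=A_b$. But then $F$ vanishes on a hypersurface of degree $6$ in $A_a$, hence on $A_a$. This contradicts $h\ge3$.

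In $\PP(H_x/kx)$, the cones $\Sigma_a$ and $\Sigma_b$ define varieties of codimension $2$ and degree $3$ lying on the quadric $Q$. Project the second variety from a general point $y$ of the first. For general $z\in\Sigma_b$ we have $Q(y,z)\ne0$, so the line $yz$ meets the quadric only at $y$ and $z$. The projection is therefore birational onto its image, which is an irreducible cubic hypersurface.

Now let $\ell\in M_a$ be general, and let $L\subset V$ be the corresponding subspace of dimension $2$. Let $D\subset\PP(V/L)$ be the closed set of planes which contain $\ell$ and a line of $M_b$. By $(*)$, it suffices to show that a general line in $\PP(V/L)$ meets $D$ in at least three points. We may assume that $D\ne\PP(V/L)$.

We have just seen that, for general $x\in L$, the set $D$ contains an irreducible cubic hypersurface $D_x$ of the hyperplane $\PP(H_x/L)$. This hyperplane varies with $x$, since the Gauss map on $\ell\subset X_{\sm}$ is given by quadrics with no common zero. As $D_x$ spans the hyperplane, there are infinitely many distinct $D_x$. Let $D'$ be the union of the components of $D$ of codimension $1$. For general $x$, the hyperplane $\PP(H_x/L)$ meets $D'$ properly, and the intersection contains $D_x$. Hence $\deg D'\ge3$, as required.
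\end{proof}

By Claim \ref{three}, some triangle has sides of both colors. After exchanging the colors if necessary, we may assume that it has type $011$. By Claim \ref{third}, the types $001$ and $111$ do not occur. So every triangle has type $011$ or $000$.

Let $n$ be the number of lines of color $1$. For a line $\ell$ of color $0$, let $u(\ell)\ge3$ be the number of triangles of type $011$ containing $\ell$. Then $\ell$ meets $2u(\ell)$ lines of color $1$, while each line of color $1$ meets five other lines of color $1$. Counting from a triangle of type $011$ with side $\ell$, we get
\[n=2+(2u(\ell)-2)+4+4=2u(\ell)+8.\]
So $u=u(\ell)$ does not depend on $\ell$. If there were a triangle of type $000$, counting from it would give $n=6u$, and hence $u=2$, which is false. Thus $u=5$ and $n=18$, and the nine lines of color $0$ are pairwise disjoint. This is impossible, since $T$ has Picard rank $7$. The theorem follows.
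\end{proof}

\section{Rational curves of higher degree}

\begin{proof}[Proof of Theorem \ref{forms}]
If $h\le2$, choose a subspace $A\subset\hat X$ of codimension $h$. Then $A^{e+1}\subset Z_e$ has codimension at most $2e+2<3e+1$. So let $h\ge3$. By Remark \ref{vertex} we may assume that $K=0$. Corollary \ref{chaindim} and Proposition \ref{degeneration} show that $Z_e$ is a complete intersection, with
\begin{equation}\label{dimZ}
\dim Z_e=(N-3)e+N-1.
\end{equation}
This proves (1).

Suppose that $\dim\Lambda\le1$. Every component of $\Gamma$ dominates $\hat X$, so $\Gamma$ is irreducible by Theorem \ref{general}. By Lemmas \ref{codim4} and \ref{components}, $C_e$ is integral. By Proposition \ref{degeneration}, so is $Z_e$.

Suppose finally that $\Lambda$ contains an irreducible surface $\Lambda'$. By Lemma \ref{basic} its members cover $\hat X$, so a general point of $\hat X$ lies on finitely many of them. Hence the closed set $W=\bigcup_{\Pi\in\Lambda'}\Pi^{e+1}$ has dimension $2+(N-3)(e+1)$, and is a component of $Z_e$.

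It remains to find a point of $Z_e$ outside $W$. Since $\dim M=2N-8$, the section of $X$ by a general $\PP^3$ is a cubic surface with finitely many lines. It contains at least one line, and a general plane through this line cuts a smooth residual conic on it. A parametrization of this conic gives a point $(x_0,x_1,x_2,0,\dots,0)\in Z_e$ such that the span of the $x_i$ is not contained in $\hat X$. This point is not in $W$.
\end{proof}

The same proof shows that \eqref{dimZ} holds for all $e\ge0$ when $h\ge3$, and that $Z_1$ is integral when moreover $\dim\Lambda\le1$. To pass to stable maps, we need a bound for the curves through an arbitrary point.

\begin{prop}\label{fiber}
Assume that $h\ge3$ and $K=0$, and let $e\ge1$. For $p\in X$, the maps $f\colon\PP^1\to X$ of degree $e$ with $f(0)=p$, taken up to automorphisms of $(\PP^1,0)$, form a family of dimension
\begin{itemize}
\item at most $(N-3)e-1$ for every $p$, and
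\item at most $(N-3)e-2$ for general $p$.
\end{itemize}
\end{prop}
\begin{proof}
Let $v\in V$ represent $p$. The maps in question form an open subset of $Z_e\cap\{x_0=v\}$, and the automorphism group has dimension $2$ and acts with finite stabilizers. So the second assertion follows from \eqref{dimZ}.

Let $W\subset C_{e-1}$ be a component of the set of $(x_1,\dots,x_e)$ such that $(v,x_1,\dots,x_e)\in C_e$. On $W$, the first coordinate lies in $\Gamma_v$, which has codimension at least $2$. Lemma \ref{sum} and Proposition \ref{pair} give
\[2\codim W\ge2+1+6(e-1),\]
so $\codim W\ge3e-1$. Also, $C_e\cap\{x_0=0\}\cong C_{e-1}$ has dimension $Ne-3e+2$. Hence $C_e\cap\{x_0\in kv\}$ has dimension at most $Ne-3e+2$. By Proposition \ref{degeneration}, the same holds for $Z_e\cap\{x_0\in kv\}$. As $Z_e$ is a cone, it follows that $\dim\,(Z_e\cap\{x_0=v\})\le(N-3)e+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
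Put $d_e=(N-3)e+N-5$. If $X$ contains a $\PP^{N-3}$, the stable maps to this space form a family of dimension $d_e+e-1$. If $X$ is a cone, attach $e\ge3$ lines through a vertex to a contracted component. This gives a family of dimension $(N-3)e+e-3$, which exceeds $d_e$ for $e>N-2$. So the conditions in (1) are necessary. From now on we assume them, that is, $h\ge3$ and $K=0$.

The space of maps $\PP^1\to X$ of degree $e$ is the open subset of $\PP(Z_e)$ where the corresponding binary forms have no common zero. Its complement has dimension at most $\dim\PP(Z_{e-1})+1<\dim\PP(Z_e)$, so it is dense. Thus the locus $M_{0,0}(X,e)$ of stable maps with irreducible domain has pure dimension $d_e$, and its components correspond to those of $Z_e$. By Theorem \ref{forms} and Lemma \ref{basic}, this shows that the extra condition in (2) is necessary.

Next, consider the stable maps with a given dual tree and given degrees $e_v$ on the components. Choose as root a vertex $o$ with $e_o>0$, and let $j_v$ be the number of children of $v$. The root component with its nodes depends on at most $d_{e_o}+j_o$ parameters. We add the other components one at a time, moving away from the root. When $v$ is added, the image $p$ of its attaching node is already known. By Proposition \ref{fiber}, this component and its $j_v$ further nodes depend on at most
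\begin{equation}\label{vertexbound}
(N-3)e_v-1+j_v
\end{equation}
parameters, and on fewer if $p$ is general. A contracted component depends on $j_v-2$ parameters, which is again fewer than \eqref{vertexbound}. The sum of all the $j_v$ is the number of vertices other than $o$. So the total is at most $d_e$, which proves (1).

Finally, assume that $X$ is not covered by linear spaces of dimension $N-4$. Then $\dim\Lambda\le1$, so $M_{0,0}(X,e')$ is irreducible for all $e'\ge1$. Its members cover a dense subset of $X$, since they include the covers of lines. Suppose that a component of $\Mbar_{0,0}(X,e)$ consists of maps with reducible domain. It has dimension $d_e$, so all the bounds above are attained at its general point. Then the root component is a general member of $M_{0,0}(X,e_o)$, and its nodes are general points on it. Each child of $o$ is therefore attached at a general point of $X$. So \eqref{vertexbound} is not attained for that child, a contradiction. Hence $M_{0,0}(X,e)$ is dense in $\Mbar_{0,0}(X,e)$, which proves (2).
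\end{proof}

\begin{proof}[Proof of Corollary \ref{isolated}]
We have $N\ge6$, $K=0$ and $\codim S\ge5$. The hypersurface $l_1q_1+l_2q_2=0$ is singular along $\{l_1=l_2=q_1=q_2=0\}$, so $h\ge3$.

As in \cite{CS} and \cite{Ok1}, we deduce the irreducibility of the general $\Gamma_x$ from its connectedness. By Lemma \ref{free}, $\Gamma_x$ is a complete intersection of dimension $N-3$ whose singular locus has dimension at most $N-5$. So it is normal. Being a cone, it is connected, and hence integral of degree $6$. A member of $\Lambda$ through $x$ would be a component of $\Gamma_x$, so there is none. Now apply Theorem \ref{main}.
\end{proof}

\section{Counting solutions over finite fields}

For a cubic form in $N$ variables, one expects about $B^{N-3}$ zeros of height at most $B$. Over $\mathbb{F}_q[t]$, Theorem \ref{forms} gives an upper bound whose exponent tends to $N-3$ as $q$ grows, whatever the singularities are.

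\begin{cor}
Let $F$ be a cubic form in $N$ variables over a finite field $\mathbb{F}_q$ of characteristic $p>3$. Assume that $h(F)\ge3$ over $\overline{\mathbb{F}}_q$. Then for all $e\ge0$,
\[\#\{x\in\mathbb{F}_q[t]^N\mid\deg x\le e,\ F(x)=0\}\le3^{3e+1}q^{(N-3)e+N-1}.\]
\end{cor}
\begin{proof}
The left side is $\#Z_e(\mathbb{F}_q)$. By \eqref{dimZ} and B\'ezout's theorem, $Z_e$ has pure dimension $(N-3)e+N-1$ and degree $3^{3e+1}$. An affine variety of pure dimension $m$ and degree $\delta$ has at most $\delta q^m$ points over $\mathbb{F}_q$.
\end{proof}

With $B=q^e$, the bound is $3q^{N-1}B^{N-3+3\log3/\log q}$. The hypothesis on $h$ cannot be dropped: a form $l_1q_1+l_2q_2$ with $l_1,l_2$ defined over $\mathbb{F}_q$ has at least $B^{N-2}$ such zeros.

\begin{thebibliography}{99}

\bibitem{Bernert} C. Bernert, \emph{Small solutions to homogeneous and inhomogeneous cubic equations}, arXiv:2310.02039.

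\bibitem{BS} T. Browning and W. Sawin, \emph{Free rational curves on low degree hypersurfaces and the circle method}, Algebra Number Theory \textbf{17} (2023), 719--748.

\bibitem{BV} T. Browning and P. Vishe, \emph{Rational curves on smooth hypersurfaces of low degree}, Algebra Number Theory \textbf{11} (2017), 1657--1675.

\bibitem{CS} I. Coskun and J. Starr, \emph{Rational curves on smooth cubic hypersurfaces}, Int. Math. Res. Not. IMRN (2009), no. 24, 4626--4641.

\bibitem{DL} H. Davenport and D. J. Lewis, \emph{Non-homogeneous cubic equations}, J. London Math. Soc. \textbf{39} (1964), 657--671.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{HRS} J. Harris, M. Roth and J. Starr, \emph{Rational curves on hypersurfaces of low degree}, J. Reine Angew. Math. \textbf{571} (2004), 73--106.

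\bibitem{HL} M. Hase-Liu, \emph{Birch's theorem over function fields with quadratically many variables}, arXiv:2608.27285.

\bibitem{KLP} D. Kazhdan, A. Lampert and A. Polishchuk, \emph{Schmidt rank and singularities}, Ukrainian Math. J. \textbf{75} (2024).

\bibitem{Kitagawa} N. Kitagawa, \emph{Rational curves on cubic hypersurfaces in positive characteristic}, arXiv:2604.26556.

\bibitem{Kollar} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3), vol. 32, Springer, Berlin, 1996.

\bibitem{LT} B. Lehmann and S. Tanimoto, \emph{Geometric Manin's conjecture and rational curves}, Compos. Math. \textbf{155} (2019), 833--862.

\bibitem{Ok1} F. Okamura, \emph{The irreducibility of the spaces of rational curves on del Pezzo manifolds}, arXiv preprint, 2022.

\bibitem{Ok2} F. Okamura, \emph{Rational curves on Fano threefolds with Gorenstein terminal singularities}, arXiv:2401.15633.

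\bibitem{RY} E. Riedl and D. Yang, \emph{Kontsevich spaces of rational curves on Fano hypersurfaces}, J. Reine Angew. Math. \textbf{748} (2019), 207--225.

\bibitem{Sturmfels} B. Sturmfels, \emph{Gr\"obner bases and convex polytopes}, Univ. Lecture Ser., vol. 8, Amer. Math. Soc., Providence, RI, 1996.

\end{thebibliography}
\end{document}
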